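\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{mathrsfs}
\usepackage{upgreek}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{intro_theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{intro_definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tangent}{Tan}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\newcommand{\without}{\mathbin{\sim}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\dF}{\updelta_F}
\newcommand{\R}{\mathbf{R}}
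\newcommand{\G}{\mathbf{G}(n,m)}
\newcommand{\Var}{\mathbf{V}_m(U)}
\newcommand{\VF}{\mathbf{V}^F_m(U)}
\newcommand{\RV}{\mathbf{RV}_m(U)}
\newcommand{\HH}{\mathscr{H}}

\title{Decompositions of Varifolds without Density Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chou proved that, in a strongly closed additive class of rectifiable varifolds of density at least one, every member of locally bounded first variation is a countable sum of indecomposable members. We remove the density bound and replace the area by an arbitrary positive integrand of class $1$. Every such varifold is then a countable sum of indecomposable varifolds plus an integral of extremal ones, and we characterize the classes in which the sum alone suffices. In the class of all rectifiable varifolds, the integral cannot be replaced by a sum, even for stationary integral varifolds.
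\end{abstract}

\section*{Introduction}

\textbf{General hypothesis.}
Throughout this paper, $m\le n$ are positive integers, $U$ is an open subset of $\R^n$, and $F:U\times\G\to(0,\infty)$ is of class $1$. No convexity or ellipticity of $F$ is assumed. We write $\dF V$ for the first variation of $V$ with respect to $F$, and $\VF$ for the set of those $V\in\Var$ for which $\|\dF V\|$ is a Radon measure. The usual first variation corresponds to $F=1$.

\textbf{Motivation.}
Two decomposition theorems for varifolds are known, both for $F=1$. Menne \cite[6.12]{Men16} decomposed rectifiable varifolds by restricting them to sets without distributional boundary. Chou \cite[4.11]{Cho22} allowed the pieces to overlap. He proved that a decomposition exists within every class of rectifiable varifolds which is closed under addition, is closed in the strong topology, and whose members have \emph{density at least $1$} almost everywhere. Both proofs use the monotonicity identity to bound the size of the pieces from below. In the abstract decomposition principle of Goldman and Merlet \cite{GM22}, an inequality of isoperimetric type has this role.

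Without a gap in the admissible densities, there is no such bound. For a general integrand, the monotonicity identity is not available either, and the recent anisotropic Michael--Simon inequalities \cite{DP26,FT26,DGPR26} require an ellipticity condition. We determine what becomes of Chou's theorem when the density bound and the isotropy are both dropped.

\textbf{Description of results.}
We call $P\subset\Var$ a \emph{closed class} if it contains $0$, is closed under addition, and is either a strongly closed subset of $\RV$ or a weakly closed subset of $\Var$. Its \emph{divisible subclass} is the convex cone
\[
P_\infty=\{W: tW\in P\text{ for all }t\ge0\}.
\]

\begin{intro_definition}[see Definitions \ref{def:splitting} and \ref{def:extremal}]
Suppose $V\in P\cap\VF$. We call $W$ a \emph{part} of $V$ in $P$ if $W\in P$, $V-W\in P$, and $\|\dF V\|=\|\dF W\|+\|\dF(V-W)\|$. A nonzero $V$ is \emph{indecomposable} in $P$ if its only parts in $P$ are $0$ and $V$. A nonzero $V\in P_\infty$ is \emph{extremal} in $P_\infty$ if all its parts in $P_\infty$ are multiples of $V$.
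\end{intro_definition}

\begin{intro_theorem}[see Theorem \ref{thm:main}]
Suppose $P$ is a closed class and $V\in P\cap\VF$. Then there exist countably many varifolds $W_j$, indecomposable in $P$, and a finite measure $\mu$, carried by varifolds which are extremal in $P_\infty$, such that
\[
V=\sum_jW_j+\int X\ud\mu\,X,\qquad
\|\dF V\|=\sum_j\|\dF W_j\|+\int\|\dF X\|\ud\mu\,X.
\]
\end{intro_theorem}

Chou's classes satisfy $P_\infty=\{0\}$, so that $\mu=0$. We thus recover his theorem and extend it to all integrands, in particular for $P=\mathbf{IV}_m(U)$. At the other end, $P=\RV$ shows that every rectifiable member of $\VF$ is an integral of extremal \emph{rectifiable} varifolds.

A formula as above with $\mu=0$ is called a \emph{decomposition}. It cannot exist for a nonzero varifold all of whose parts can be halved within $P$. This is the only obstruction.

\begin{intro_theorem}[see Corollary \ref{cor:criterion}]
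Suppose $P$ is a closed class. Then every member of $P\cap\VF$ has a decomposition in $P$ if and only if every nonzero member of $P\cap\VF$ has a part $W$ with $W/2\notin P$.
\end{intro_theorem}

For classes defined by a condition on the density, closedness can be dropped as well.

\begin{intro_theorem}[see Theorem \ref{thm:density}]
For each $x\in U$, suppose $C(x)\subset(0,\infty)$ is closed under addition and contains no infinite sequence $c_i$ with $c_i-c_{i+1}\in C(x)$ for all $i$. Let $P$ consist of the rectifiable varifolds whose density at almost every $x$ lies in $C(x)$. Then every member of $P\cap\VF$ has a decomposition in $P$.
\end{intro_theorem}

This applies whenever $\inf C(x)>0$ for each $x$, with no uniformity in $x$, and also to some dense subsets of $(0,\infty)$. Menne's theorem extends to all integrands too (see \ref{cor:sets}).

The first theorem is sharp in the following respects. For $P=\RV$ and $m<n$, there is a stationary integral varifold for which $\mu$ cannot have any atom (see \ref{ex:tree}). Closedness cannot be omitted, and for non-rectifiable varifolds strong closedness is not enough (see \ref{ex:planes}). We make no assertion of uniqueness, which fails already in \cite[4.8]{Cho22}.

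Instead of bounding the pieces from below, we let them become small. If a varifold $R$ splits into arbitrarily small pieces, a random selection of these approximates $tR$ weakly, for any $0\le t\le1$. The analytic point is that this approximation is automatically \emph{strong} (see \ref{thm:strong}), so that $tR\in P$. That step rests on Allard's strong constancy lemma \cite{All86} in the form given by De Philippis, De Rosa, and Ghiraldin \cite{DDG18}. The division into indecomposable summands and a divisible remainder is modelled on Khinchin's factorization of probability distributions (see \cite{Ken68}). The integral is obtained from Choquet's theorem by the method of caps (see \cite{Phe01}).

\textbf{Organization of this paper.}
Section \ref{sec:notation} fixes the notation. Section \ref{sec:topology} compares weak and strong convergence. Section \ref{sec:indecomposability} studies varifolds without indecomposable parts. Section \ref{sec:decomposition} contains the examples and the proofs of the three theorems.

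\section{Notation}\label{sec:notation}

\paragraph{Measures.}
We follow \cite{Fed69,All72,Cho22}. Thus $\mathscr P$ is the set of positive integers, $A\without B$ is a difference of sets, $\mathbf U(a,r)$ and $\mathbf B(a,r)$ are open and closed balls, and $\mathscr K(X)$ consists of the continuous functions on $X$ with compact support. We also write $\mu(f)$ for $\int f\ud\mu$, and $|\sigma|$ for the total variation measure of a signed or vector measure $\sigma$. A measure is \emph{carried} by a set if it vanishes on the complement. Radon measures $\mu_i$ converge to $\mu$ \emph{weakly} if $\mu_i(f)\to\mu(f)$ for $f\in\mathscr K(X)$, and \emph{strongly} if $|\mu_i-\mu|(K)\to0$ for all compact $K$. On the spaces considered here, both topologies are metrizable, and locally uniformly bounded sets of Radon measures are weakly relatively compact.

\paragraph{Rectifiable varifolds.}
Members of $\G$ are identified with orthogonal projections. A varifold $V$ is rectifiable if and only if $\|V\|$ vanishes on $\HH^m$ null sets and $V$ is carried by the union of countably many sets $\{(x,\tangent(M,x)):x\in M\}$, where $M$ is an $m$ dimensional submanifold of class $1$. In this case $\theta_V=\mathbf\Theta^m(\|V\|,\cdot)$ exists and is finite $\HH^m$ almost everywhere, and $\|V\|=\theta_V\HH^m$ (see \cite[3.5]{All72}). The set $\RV$ is strongly closed, and a strongly convergent sequence in it has a subsequence whose densities converge $\HH^m$ almost everywhere to the density of the limit (see \cite[4.3]{Cho22} and its proof).

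\paragraph{First variation.}
For $g\in\mathscr D(U,\R^n)$, we have by \cite[Appendix A]{DDG18}
\[
\dF V(g)=\int D_xF(x,S)(g(x))+B_F(x,S)\bullet Dg(x)\ud V\,(x,S),
\]
where, for linear maps $L:\R^n\to\R^n$,
\[
B_F(x,S)\bullet L=F(x,S)\,S\bullet L+D_SF(x,S)\big(S^\perp LS+(S^\perp LS)^*\big).
\]
We only use that $D_xF$ and $B_F$ are continuous and that
\begin{equation}\label{eq:trace}
B_F(x,S)\bullet L=F(x,S)\trace L\quad\text{whenever }\im L\subset S.
\end{equation}
The measure $\|\dF V\|$ of an open set is the supremum of $\dF V(g)$ over those $g$ with $|g|\le1$ which are supported in that set. Hence $V\mapsto\|\dF V\|$ is countably subadditive, and $V\mapsto\|\dF V\|(f)$ is weakly lower semicontinuous for continuous $f\ge0$. For $V\in\VF$, we choose a Borel unit vector field $\upeta_V$ with $\dF V=\upeta_V\|\dF V\|$.

A \emph{gauge} for $V\in\VF$ is a continuous function $\omega:U\to(0,\infty)$ with $\|V\|(\omega)+\|\dF V\|(\omega)<\infty$. One exists by a partition of unity.

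\section{Topology}\label{sec:topology}

The first two lemmas are a version of Allard's strong constancy lemma. We include the proof, which is that of \cite[Lemmas 3.2 and 3.3]{DDG18}.

\begin{lemma}\label{lem:constancy}
Suppose $u_j$ are Radon measures on $\R^m$, $b_j$ are vector measures, $Y_j$ are matrix-valued measures, all are supported in $\mathbf B(0,1)$, and
\[
Du_j=b_j+\Div Y_j,\qquad\sup_j\,(u_j+|b_j|)(\R^m)<\infty,\qquad|Y_j|(\R^m)\to0.
\]
Then a subsequence of $u_j$ converges strongly to a measure which is absolutely continuous with respect to $\mathscr L^m$.
\end{lemma}

\begin{proof}
We may assume $u_j\to u$ weakly. By lower semicontinuity of the total variation, there are mollifications $v_j$ of $u_j$, with radii less than $1/j$, such that
\[
|u_j-u|(\R^m)\le|v_j\mathscr L^m-u|(\R^m)+1/j.
\]
As $v_j\mathscr L^m\to u$ weakly, it suffices to show that $\{v_j\}$ is relatively compact in $\mathbf L_1$. We mollify $b_j$ and $Y_j$ in the same way, keeping their names. If $\Gamma$ is the fundamental solution of the Laplacian, then $v_j=c_j+a_j$ with
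\[
c_j=\sum_kD_k\Gamma*b_{j,k},\qquad a_j=\Gamma*\Div\Div Y_j.
\]
Since $D\Gamma$ is locally summable, the Kolmogorov--Riesz theorem shows that $\{c_j\}$ is relatively compact in $\mathbf L_1$ of each ball. We have $a_j\to0$ as distributions, and also in measure by the Calder\'on--Zygmund estimate of weak type $(1,1)$ (see \cite[Chapter II]{Ste70}). From $v_j\ge0$ we get $a_j^-\le|c_j|$, so $a_j^-\to0$ locally in $\mathbf L_1$ by Vitali's theorem. For smooth $\zeta\ge0$ with compact support, it follows that
\[
\textstyle\int\zeta|a_j|\ud\mathscr L^m=\int\zeta a_j\ud\mathscr L^m+2\int\zeta a_j^-\ud\mathscr L^m\to0.
\]
As all $v_j$ are supported in $\mathbf B(0,2)$, the assertion follows.
\end{proof}

We fix a smooth function $\chi:\R^n\to[0,1]$ with $\spt\chi\subset\mathbf U(0,1)$ and $\chi=1$ on $\mathbf B(0,1/2)$.

\begin{lemma}\label{lem:blowup}
Suppose $a\in U$, $T\in\G$, $r_j\to0+$, $\mathbf B_j=\mathbf B(a,r_j)\subset U$, $s_j>0$, and $X_j\in\VF$ satisfy
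\[
\|X_j\|(\mathbf B_j)+r_j\|\dF X_j\|(\mathbf B_j)=O(s_j),\qquad
\int_{\mathbf B_j\times\G}|S-T|\ud X_j\,(x,S)=o(s_j).
\]
Let $h_j(x)=(x-a)/r_j$. Then a subsequence of the measures
\[
u_j=s_j^{-1}(T\circ h_j)_\#\big((\chi\circ h_j)\|X_j\|\big)
\]
on $T$ converges strongly to a measure which is absolutely continuous with respect to $\HH^m\restrict T$.
\end{lemma}

\begin{proof}
Let $\phi:T\to\R$ be smooth, let $v\in T$ be a unit vector, and put
\[
g(x)=r_j\chi(y)\phi(Ty)v,\qquad\text{where }y=h_j(x).
\]
Then $Dg(x)=\chi(y)L(x)+\phi(Ty)L'(x)$, where
\[
L(x)(w)=D\phi(Ty)(Tw)\,v,\qquad L'(x)(w)=D\chi(y)(w)\,v.
\]
By \eqref{eq:trace}, $B_F(a,T)\bullet L(x)=F(a,T)D_v\phi(Ty)$. Therefore
\begin{align*}
s_jF(a,T)\,u_j(D_v\phi)={}&\dF X_j(g)\\
&-\int\phi(Ty)\big(r_j\chi(y)D_xF(x,S)(v)+B_F(x,S)\bullet L'(x)\big)\ud X_j\\
&+\int\chi(y)\big(B_F(a,T)-B_F(x,S)\big)\bullet L(x)\ud X_j.
\end{align*}
The first two terms are integrals of $\phi$ against measures on $T\cap\mathbf B(0,1)$ of total variation $O(s_j)$. The third is the integral of $D\phi$ against a vector measure on that ball of total variation $o(s_j)$. Indeed, for each $\varepsilon>0$ there is $c<\infty$ with $|B_F(a,T)-B_F(x,S)|\le\varepsilon+c|S-T|$ for all $S$ and all $x$ near $a$. Letting $v$ run through an orthonormal basis of $T$, we may apply \ref{lem:constancy}.
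\end{proof}

The next theorem takes the place of the a priori estimate \cite[4.9]{Cho22}. Step 2 of its proof follows \cite[Lemma 3.4]{DDG18}. The blow-up along a diagonal sequence in Step 3 is suggested by De Rosa's proof of integrality in \cite[Theorem 4.1]{DeR18}.

\begin{theorem}\label{thm:strong}
Suppose $A_1,A_2,\dots$ are disjoint compact subsets of $U$, each $A_k$ lies in an $m$ dimensional submanifold $M_k$ of class $1$, and
\[
G_k=\{(x,\tangent(M_k,x)):x\in A_k\}.
\]
Suppose $V_i\to V$ weakly in $\Var$ and, for every compact $K\subset U$,
\begin{equation}\label{eq:tight}
\sup_i\|\dF V_i\|(K)<\infty,\qquad
\lim_{l\to\infty}\sup_iV_i\Big((K\times\G)\without\bigcup_{k\le l}G_k\Big)=0.
\end{equation}
Then $V_i$ and $V$ are rectifiable, and $V_i\to V$ strongly.
\end{theorem}

\begin{proof}
\emph{Step 1: localization.}
By lower semicontinuity on open sets, \eqref{eq:tight} also holds with $V$ in place of $V_i$. Thus $V_i$ and $V$ belong to $\VF$ and are carried by $\bigcup_kG_k$, which is the graph of a Borel function $\tau$. Each is therefore the image of its weight under $x\mapsto(x,\tau(x))$. Moreover, for each $k$,
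\begin{equation}\label{eq:local}
\|V_i\|\restrict A_k\to\|V\|\restrict A_k,\qquad
\|V_i\|\restrict(U\without A_k)\to\|V\|\restrict(U\without A_k)\quad\text{weakly}.
\end{equation}
To see this, let $f\in\mathscr K(U)$ and $l\ge k$. Choose a continuous $\zeta:U\to[0,1]$ which equals $1$ on $A_k$ and $0$ on the other sets among $A_1,\dots,A_l$. By \eqref{eq:tight}, the difference of $\|W\|(\zeta f)$ and $\int_{A_k}f\ud\|W\|$ tends to $0$ as $l\to\infty$, uniformly over $W\in\{V,V_1,V_2,\dots\}$. This gives the first limit, and the second follows by subtraction.

\emph{Step 2: rectifiability.}
Let $X$ be $V$ or one of the $V_i$. We must exclude a Borel set $N$ with $\HH^m(N)=0<\|X\|(N)$. Given such a set, the differentiation theorem for Radon measures (see \cite[2.8.18, 2.9]{Fed69}) yields $a\in N$ which is a $\|X\|$ density point of $N$ and a $\|X\|$ Lebesgue point of $\tau$, and at which $\|\dF X\|$ and $\mathscr L^n$ have finite derivatives with respect to $\|X\|$. In particular, $\liminf_{r\to0+}r^{-n}\|X\|\mathbf B(a,r)>0$. So there are $r_j\to0+$ with
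\[
s_j:=\|X\|\mathbf B(a,r_j)\le2^{n+1}\|X\|\mathbf B(a,r_j/2).
\]
We apply \ref{lem:blowup} with $X_j=X$ and $T=\tau(a)$. The set $(T\circ h_j)[N]$ lies in an $\HH^m$ null Borel set $N_j\subset T$, hence $u_j(N_j)\to0$ along a subsequence. This contradicts
\[
u_j(N_j)\ge s_j^{-1}\|X\|(N\cap\mathbf B(a,r_j/2))\ge2^{-n-1}-o(1).
\]

\emph{Step 3: strong convergence.}
Fix $k$, write $A=A_k$, and let $\sigma_i$ be the total variation measure of $(\|V_i\|-\|V\|)\restrict A$. By Step 1 and \eqref{eq:tight}, it suffices to prove $\sigma_i(A)\to0$. Passing to subsequences, we may assume $\sigma_i\to\sigma$ and $\|\dF V_i\|\to\nu$ weakly. As $A$ is compact, we have to show $\sigma=0$. Note that $\|\dF V\|\le\nu$, and that $\sigma\le2\|V\|\restrict A$ by \eqref{eq:local}.

For $\|V\|$ almost all $a\in A$, we have $0<\theta_V(a)<\infty$, the point $a$ is a $\|V\|$ density point of $A$, and $\sigma$ and $\nu$ have finite derivatives with respect to $\|V\|$ at $a$. It is enough to show that the derivative of $\sigma$ vanishes at each such $a$.

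Take $T=\tangent(M_k,a)$, radii $r_j\to0+$ with $\mathbf B_j\subset U$, and $s_j=r_j^m$. Let $u_j'$ be the measures which \ref{lem:blowup} associates with the constant sequence $V$. Let $\phi_1,\phi_2,\dots$ be dense among the continuous functions on $T\cap\mathbf B(0,1)$. By weak convergence and \eqref{eq:local}, we can choose $i(j)$ so large that $X_j=V_{i(j)}$ and the associated measures $u_j$ satisfy
\begin{gather*}
\|X_j\|(\mathbf B_j)\le\|V\|(\mathbf B_j)+r_js_j,\qquad
\|X_j\|(\mathbf B_j\without A)\le\|V\|(\mathbf B_j\without A)+r_js_j,\\
\|\dF X_j\|(\mathbf B_j)\le\nu(\mathbf B_j)+s_j,\qquad
\sigma\,\mathbf U(a,r_j/2)\le\sigma_{i(j)}\mathbf U(a,r_j/2)+r_js_j,\\
|u_j(\phi_l)-u'_j(\phi_l)|\le1/j\quad\text{for }l\le j.
\end{gather*}
Then $(\|X_j\|+\|V\|)(\mathbf B_j\without A)=o(s_j)$. Since $\tau|A$ is continuous, both $X_j$ and the constant sequence $V$ satisfy the hypotheses of \ref{lem:blowup}. Along a subsequence, $u_j$ and $u_j'$ therefore converge strongly, and their limits agree by the last inequality. Thus $|u_j-u_j'|(T)\to0$.

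For large $j$, the map $T\circ h_j$ is injective on $A\cap\mathbf B_j$, and so it preserves the total variation of signed measures carried by that set. Consequently
\[
s_j^{-1}\sigma_{i(j)}(\chi\circ h_j)\le|u_j-u_j'|(T)+s_j^{-1}(\|X_j\|+\|V\|)(\mathbf B_j\without A)\to0.
\]
Hence $r_j^{-m}\sigma\,\mathbf U(a,r_j/2)\to0$ along the subsequence. As $\theta_V(a)>0$, the derivative of $\sigma$ at $a$ is $0$.
\end{proof}

\begin{definition}\label{def:closed}
An \emph{additive class} is a set $P\subset\Var$ with $0\in P$ and $V+W\in P$ for $V,W\in P$. It is a \emph{closed class} if, in addition, it is a strongly closed subset of $\RV$ or a weakly closed subset of $\Var$. We put $P_\infty=\{W:tW\in P\text{ for all }t\ge0\}$.
\end{definition}

If $P$ is a closed class, then so is $P_\infty=\bigcap_{t>0}t^{-1}P$.

\begin{example}\label{ex:gamma}
For an arbitrary function $\gamma:U\to(0,\infty)$, let $Q^\gamma$ consist of all $W\in\RV$ with $\theta_W(x)\in\{0\}\cup[\gamma(x),\infty)$ for $\HH^m$ almost all $x$. Almost everywhere convergence of densities shows that $Q^\gamma$ is a closed class. If $W/i\in Q^\gamma$ for all $i\in\mathscr P$, then $\theta_W=0$ almost everywhere. Hence $(Q^\gamma)_\infty=\{0\}$.
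\end{example}

\begin{lemma}\label{lem:cap}
Suppose $P$ is a closed class, $V\in P\cap\VF$, and $\omega$ is a gauge for $V$. Then there is a lower semicontinuous $\psi:U\times\G\to(0,\infty]$ with $\psi(x,S)\ge\omega(x)$ and $V(\psi)<\infty$ such that
\[
P\cap\{W:W(\psi)+\|\dF W\|(\omega)\le c\}
\]
is weakly compact for every $c<\infty$.
\end{lemma}

\begin{proof}
If $P$ is weakly closed, take $\psi(x,S)=\omega(x)$. Otherwise $V$ is rectifiable. By inner regularity, there are $A_k$ and $G_k$ as in \ref{thm:strong}, some possibly empty, such that $V$ is carried by $\bigcup_kG_k$. Choose $1\le\rho_1\le\rho_2\le\cdots$ with $\rho_k\to\infty$ and $\sum_k\rho_k\int_{A_k}\omega\ud\|V\|<\infty$. Let $\psi=\rho_k\omega$ on $G_k$ and $\psi=\infty$ elsewhere. The sublevel sets of $\psi/\omega$ are compact, so $\psi$ is lower semicontinuous.

Any sequence in the displayed set has a weakly convergent subsequence, whose limit again satisfies the inequality. The sequence satisfies \eqref{eq:tight}, the second supremum there being at most $c/(\rho_{l+1}\inf_K\omega)$. By \ref{thm:strong}, the convergence is strong, so the limit belongs to $P$.
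\end{proof}

\section{Indecomposability}\label{sec:indecomposability}

\begin{definition}\label{def:splitting}
A \emph{splitting} of $V\in\VF$ is a countable (possibly finite or empty) family of varifolds $X_j$ with
\[
V=\sum_jX_j\quad\text{and}\quad\|\dF V\|=\sum_j\|\dF X_j\|.
\]
It is a splitting \emph{in} the additive class $P$ if all $X_j$ belong to $P$. We call $W$ a \emph{part} of $V$ in $P$, and write $W\preceq V$, if $(W,V-W)$ is a splitting of $V$ in $P$. A nonzero $V\in P\cap\VF$ is \emph{indecomposable} in $P$ if its only parts are $0$ and $V$. A \emph{decomposition} in $P$ is a splitting into varifolds which are indecomposable in $P$.
\end{definition}

\begin{remark}\label{rem:grouping}
Replacing a member of a splitting by a splitting of that member gives a splitting. So does adding up the members in groups, because $\|\dF\cdot\|$ is countably subadditive. Hence each member of a finite splitting in $P$ is a part, and $\preceq$ is transitive.

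A nonzero varifold occurs only finitely often in a splitting. Listing the distinct members of a decomposition with their multiplicities therefore gives, for $F=1$, a decomposition $(H,\xi)$ in the sense of \cite[4.7]{Cho22}.
\end{remark}

\begin{definition}\label{def:complete}
An additive class $P$ is \emph{complete} if $\lim_iV_i\in P$ and $V_1-\lim_iV_i\in P$ whenever $V_i\in P\cap\VF$ and $V_{i+1}\preceq V_i$ for $i\in\mathscr P$.
\end{definition}

\begin{remark}\label{rem:limit}
Such a sequence decreases, so it converges strongly to some $R$. As $V_1-V_i\in P$, closed classes are complete. Letting $l\to\infty$ in
\[
\|\dF V_1\|=\|\dF V_l\|+\sum_{i<l}\|\dF(V_i-V_{i+1})\|
\]
and using lower semicontinuity and subadditivity, we see that $R$ and the differences $V_i-V_{i+1}$ form a splitting of $V_1$. If $P$ is complete, then $R\preceq V_1$. Applying this to the tails of the sequence gives $R\preceq V_i$ for all $i$.
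\end{remark}

\begin{lemma}[exhaustion]\label{lem:exhaustion}
Suppose $P$ is complete, $V\in P\cap\VF$, and $\Lambda\subset P\without\{0\}$. Then $V$ has a splitting consisting of a finite or infinite sequence $W_j\in\Lambda$ and a part $R$ of $V$ which has no part in $\Lambda$. Moreover, $V-\sum_{j<i}W_j\in P$ for each $i$.
\end{lemma}

\begin{proof}
Let $\omega$ be a gauge for $V$, and put $V_1=V$. If $V_i$ has no part in $\Lambda$, stop and let $R=V_i$. Otherwise, choose a part $W_i\in\Lambda$ of $V_i$ such that $\|W_i\|(\omega)$ is at least half the supremum over all such parts, and put $V_{i+1}=V_i-W_i$.

If the process does not stop, let $R=\lim_iV_i$. By \ref{rem:limit}, we obtain a splitting, and $R\preceq V_i$ for all $i$. A part $X\in\Lambda$ of $R$ would satisfy $0<\|X\|(\omega)\le2\|W_i\|(\omega)$ for all $i$. This is impossible, since $\sum_i\|W_i\|(\omega)\le\|V\|(\omega)<\infty$.
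\end{proof}

Given a gauge $\omega$, the \emph{mesh} of a finite splitting $X_1,\dots,X_N$ is $\max_j\|X_j\|(\omega)$.

\begin{lemma}\label{lem:fine}
Suppose $P$ is complete, $R\in P\cap\VF$ has no indecomposable part in $P$, and $\omega$ is a gauge for $R$. Then $R$ has finite splittings in $P$ of arbitrarily small mesh.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $\Lambda=P\cap\{X:0<\|X\|(\omega)\le\varepsilon\}$. Each nonzero part $X$ of $R$ is the sum of two nonzero parts, one of which has at most half of the mass $\|X\|(\omega)$. Iterating, we see that $X$ has a part in $\Lambda$. The remainder in \ref{lem:exhaustion}, applied to $R$ and $\Lambda$, is thus $0$. So $R=\sum_jW_j$ is a splitting with $W_j\in\Lambda$. If it is infinite, we combine a sufficiently late tail, which belongs to $P$, into one member.
\end{proof}

\begin{lemma}[divisibility]\label{lem:divisible}
Suppose $Q$ is a closed class, $R\in\VF$, $\omega$ is a gauge for $R$, and $R$ has finite splittings in $Q$ of arbitrarily small mesh. Then $R\in Q_\infty$.
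\end{lemma}

\begin{proof}
By additivity, $R\in Q$, and it suffices to prove $tR\in Q$ for $0\le t\le1$. Let $\psi$ be given by \ref{lem:cap} for $Q$ and $R$, and let $K$ be the weakly compact subset of $Q$ corresponding to $c=R(\psi)+\|\dF R\|(\omega)$.

Let $f_1,\dots,f_l\in\mathscr K(U\times\G)$, and choose $b<\infty$ with $|f_p(x,S)|\le b\,\omega(x)$ for all $p$. Let $X_1,\dots,X_N$ be a splitting of $R$ in $Q$ of mesh at most $\varepsilon$. For $J\subset\{1,\dots,N\}$, the varifold $X_J=\sum_{j\in J}X_j$ belongs to $K$. If each index is put into $J$ independently with probability $t$, then
\[
\mathbb E\sum_{p=1}^l\big(X_J(f_p)-tR(f_p)\big)^2
=t(1-t)\sum_{p=1}^l\sum_{j=1}^NX_j(f_p)^2\le l\,b^2\varepsilon\|R\|(\omega).
\]
Some $J$ satisfies the same bound. As $\varepsilon$ is arbitrary, every weak neighbourhood of $tR$ meets $K$. Hence $tR\in K\subset Q$.
\end{proof}

\section{Decomposition}\label{sec:decomposition}

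\begin{definition}\label{def:extremal}
Suppose $P$ is a closed class. A nonzero $X\in P_\infty\cap\VF$ is \emph{extremal} in $P_\infty$ if each of its parts in $P_\infty$ is a multiple of $X$.
\end{definition}

The class $P=\RV$ equals $P_\infty$ and has no indecomposable members. One might hope that its members are countable sums of extremal ones. The following example shows that this fails even for stationary integral varifolds.

\begin{example}\label{ex:tree}
Let $F=1$, $U=\R^n$, and $m<n$. \emph{There is a nonzero stationary integral varifold which has no extremal part in $\RV$.}

First let $m=1$ and $n=2$, and let $0<\alpha<\pi/2$ satisfy $\cos\alpha=1/4$. We start with one oriented line, regarded as a ray, and treat all rays in the order of their creation as follows. Choose a point $p$ on the ray and then a point $q$ beyond it. Keep the portion up to $p$ (the \emph{stem}) with density $2$ and the segment from $p$ to $q$ (the \emph{link}) with density $1$, and discard the rest. At each of $p$ and $q$, create a pair of new rays making the angles $\pm\alpha$ with the old direction.

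We take the $k$-th chosen point so far out that it lies on only one of the lines spanned by earlier rays, and that the two new lines through it miss $\mathbf B(0,k)$ and all intersection points of earlier lines. The resulting network is locally finite. Away from the chosen points, its edges meet only in transversal crossings of two edges. Let $V$ be the associated integral varifold.

Consider a varifold $W\le V$. By the constancy theorem \cite[4.6(3)]{All72} and the balance of forces at the crossings, $W$ is stationary if and only if it has constant density on each stem and each link and is balanced at the chosen points. For a stem of density $w$, balance at its points $p$ and $q$ means the following: the two stems starting at $p$ have a common density $a$, the two starting at $q$ have a common density $b$, the link has density $b/2$, and
\[
2w=a+b.
\]
In particular, $V$ is stationary, and its parts are the stationary $W\le V$.

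Suppose such a $W$ is extremal. If $a>0$ and $b>0$ for some stem, we define $X$ on the stems as follows. It equals $W$ on the pair at $p$ and their descendants, $0$ on the pair at $q$ and their descendants, and $\frac a{a+b}W$ on all other stems. With the corresponding densities on the links, $X\le W$ is stationary and is not a multiple of $W$. This is excluded, so $ab=0$ for every stem. Each stem of density $w>0$ is then followed by one of density $2w$, which contradicts $0\ne W\le V$.

For general $m<n$, take the product with $\R^{m-1}$ in $\R^{m+1}\subset\R^n$. The constancy theorem leads to the same equations.
\end{example}

\begin{example}\label{ex:planes}
Let $F=1$, $U=\R^n$, $m<n$, and $T\in\G$, and let $v$ be a unit normal to $T$. Denote by $Z_t$ the varifold of density $1$ associated with $T+tv$. All varifolds below are stationary.
\begin{enumerate}
\item The sums $\sum_{k\in\mathbf Z}f(k)Z_k$ with periodic $f:\mathbf Z\to\{0\}\cup\mathscr P$ form an additive class of integral varifolds with $P_\infty=\{0\}$. Doubling the period shows that no member is indecomposable. So closedness cannot be omitted from \ref{thm:main}.

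\item The integrals $\int f(t)Z_t\ud\mathscr L^1\,t$ with locally summable $f:\R\to\{0\}\cup\mathscr P$ form a strongly closed additive class with $P_\infty=\{0\}$ and with no indecomposable member. So rectifiability cannot be omitted from the first alternative in \ref{def:closed}.

\item The condition $P_\infty=\{0\}$ is not necessary for the existence of decompositions. Identify $(s,e)$ with $(s+e)Z_0+(s-e)Z_1$, and put $z_k^\pm=(2^{-k},\pm4^{-k})$ for $k\in\mathscr P$. Let $P$ consist of the convergent sums
\[
(t,0)+\sum_k(n_k^+z_k^++n_k^-z_k^-),\qquad t\ge0,\quad n_k^\pm\in\{0\}\cup\mathscr P.
\]
The terms with $k>l$ contribute at most $2^{-l}s$ to $|e|$, so a diagonal argument shows that $P$ is closed. A sum representing $z_k^\pm$ involves only indices $j\ge k$, and comparing the ratios $e/s$ shows that it is trivial. Thus $z_k^\pm$ is indecomposable. By binary expansion, $(t,0)$ is a sum of terms $z_k^++z_k^-$. Hence every member of $P$ has a decomposition, although $(1,0)\in P_\infty$.
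\end{enumerate}
\end{example}

We will use Choquet's theorem \cite[Section 3]{Phe01}: \emph{every point of a metrizable compact convex subset of a Hausdorff locally convex space is the barycentre of a Borel probability measure carried by the extreme points of that set.}

\begin{lemma}\label{lem:choquet}
Suppose $P$ is a closed class and $R\in P_\infty\cap\VF$. Then there is a finite Borel measure $\mu$ on $\Var$, with its weak topology, which is carried by a $\sigma$-compact set of varifolds extremal in $P_\infty$ and satisfies
\[
R=\int X\ud\mu\,X,\qquad\|\dF R\|=\int\|\dF X\|\ud\mu\,X.
\]
\end{lemma}

\begin{proof}
Assume $R\ne0$. Since $\|\dF\cdot\|$ is not additive, we record the direction of the first variation separately. Let $\Omega$ be the convex cone of all pairs $(X,\nu)$, where $X\in P_\infty$ and $\nu$ is a Radon measure on $U\times\mathbf S^{n-1}$ such that
\begin{equation}\label{eq:lift}
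\dF X(g)=\int g(x)\bullet v\ud\nu\,(x,v)\quad\text{for }g\in\mathscr D(U,\R^n).
\end{equation}
If $\bar\nu$ denotes the projection of $\nu$ to $U$, then $\|\dF X\|\le\bar\nu$. For $X\in P_\infty\cap\VF$, we have $(X,\nu_X)\in\Omega$, where $\nu_X$ is the image of $\|\dF X\|$ under $x\mapsto(x,\upeta_X(x))$.

Take a gauge $\omega$ for $R$, and take $\psi$ from \ref{lem:cap} for $P_\infty$ and $R$. Define
\[
\ell(X,\nu)=\frac{X(\psi)+\bar\nu(\omega)}{R(\psi)+\|\dF R\|(\omega)},\qquad K=\Omega\cap\{z:\ell(z)\le1\}.
\]
The function $\ell$ is additive, positively homogeneous, weakly lower semicontinuous, and positive except at $0$. Equation \eqref{eq:lift} passes to weak limits. Hence, by \ref{lem:cap}, $K$ is convex, compact, and metrizable in the product of the weak topologies.

A nonzero extreme point $z$ of $K$ satisfies $\ell(z)=1$. If $z=z_1+z_2$ with nonzero $z_1,z_2\in\Omega$, then $z$ is a convex combination of the points $z_i/\ell(z_i)\in K$. So both $z_i$ are multiples of $z$.

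Choquet's theorem gives a probability measure $\lambda$, carried by the extreme points of $K$, with barycentre $(R,\nu_R)$. The identities $R=\int X\ud\lambda$ and $\nu_R=\int\nu\ud\lambda$ extend from continuous test functions to Borel sets by the monotone class theorem. Thus, for $\lambda$ almost all $(X,\nu)$, the measure $\nu$ is carried by the graph of $\upeta_R$. For these pairs, \eqref{eq:lift} gives $\dF X=\upeta_R\bar\nu$, and so $\|\dF X\|=\bar\nu$ and $\nu=\nu_X$. In particular, $\|\dF R\|=\int\|\dF X\|\ud\lambda$.

Let $(X,\nu_X)$ be such an extreme point with $X\ne0$, and let $W$ be a part of $X$ in $P_\infty$. By the equality case of the triangle inequality in $\R^n$, we have $\upeta_W=\upeta_X$ almost everywhere for $\|\dF W\|$, and likewise for $X-W$. Hence $\nu_X=\nu_W+\nu_{X-W}$, and it follows that $W$ is a multiple of $X$. So $X$ is extremal in $P_\infty$.

By inner regularity, $\lambda\restrict(K\without\{0\})$ is carried by a $\sigma$-compact set of such pairs. Its image under $(X,\nu)\mapsto X$ is the required measure $\mu$.
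\end{proof}

\begin{theorem}\label{thm:main}
Suppose $P$ is a closed class and $V\in P\cap\VF$. Then $V$ has a splitting into countably many varifolds $W_j$, indecomposable in $P$, and a varifold $R\in P$ all of whose parts in $P$ belong to $P_\infty$. Moreover, there is a finite Borel measure $\mu$, carried by varifolds extremal in $P_\infty$, such that
\[
V=\sum_jW_j+\int X\ud\mu\,X,\qquad
\|\dF V\|=\sum_j\|\dF W_j\|+\int\|\dF X\|\ud\mu\,X.
\]
In particular, if $P_\infty\cap\VF=\{0\}$, then $V$ has a decomposition in $P$.
\end{theorem}

\begin{proof}
By \ref{rem:limit}, $P$ is complete. Apply \ref{lem:exhaustion} with $\Lambda$ the set of indecomposable members of $P$. This gives the $W_j$ and a remainder $R$ without indecomposable parts. By transitivity, a part $W$ of $R$ has no indecomposable parts either. Hence $W\in P_\infty$ by \ref{lem:fine} and \ref{lem:divisible}. In particular $R\in P_\infty$, and \ref{lem:choquet} yields $\mu$.
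\end{proof}

\begin{corollary}\label{cor:criterion}
For a closed class $P$, the following are equivalent.
\begin{enumerate}
\item Every member of $P\cap\VF$ has a decomposition in $P$.
\item Every nonzero member of $P\cap\VF$ has a part $W$ in $P$ with $W/2\notin P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (2) forces $R=0$ in \ref{thm:main}. Conversely, let $W$ be a member of a decomposition of $V\ne0$. The sum of the other members is a strong limit of finite sums, so it lies in $P$. Hence $W\preceq V$ by \ref{rem:grouping}. If $W/2$ were in $P$, it would be a part of the indecomposable varifold $W$.
\end{proof}

We turn to classes which need not be closed. We say that $C\subset(0,\infty)$ satisfies the \emph{chain condition} if it contains no infinite sequence $c_i$ with $c_i-c_{i+1}\in C$ for all $i$.

\begin{theorem}\label{thm:density}
For each $x\in U$, suppose $C(x)\subset(0,\infty)$ is closed under addition and satisfies the chain condition. Let
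\[
P=\RV\cap\{W:\theta_W(x)\in C(x)\text{ for $\|W\|$ almost all }x\}.
\]
Then every $V\in P\cap\VF$ has a decomposition in $P$.
\end{theorem}

\begin{proof}
Membership in $P$ means that $\theta_W(x)\in\{0\}\cup C(x)$ for $\HH^m$ almost all $x$, so $P$ is additive. If $V_{i+1}\preceq V_i$ for all $i$, the chain condition shows that $\theta_{V_i}(x)$ is eventually constant for $\HH^m$ almost all $x$. Hence $P$ is complete. By \ref{lem:exhaustion}, it suffices to show that any $R\in P\cap\VF$ without indecomposable parts is $0$.

Fix a gauge for $R$. By repeated use of \ref{lem:fine}, we obtain finite splittings $\pi_k$ of $R$ in $P$, of mesh at most $1/k$, such that $\pi_{k+1}$ arises by splitting each member of $\pi_k$. Their members are the nodes of a finitely branching tree with root $R$. Label each node by its density at $x$. For $\HH^m$ almost all $x$, all labels lie in $\{0\}\cup C(x)$, and the label of each node is the sum of the labels of its children.

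For such $x$, we claim that only finitely many distinct labels occur. Otherwise there is an infinite branch, each node of which has infinitely many distinct labels among its descendants. The labels along this branch are positive. By the chain condition, they equal a constant $c$ from some node on. All descendants of that node then have label $0$ or $c$, a contradiction.

Let $\gamma(x)$ be the least positive label, and let $\gamma(x)=1$ if there is none or if $x$ is exceptional. Then every $\pi_k$ is a splitting in the closed class $Q^\gamma$ of \ref{ex:gamma}. By \ref{lem:divisible}, $R\in(Q^\gamma)_\infty=\{0\}$.
\end{proof}

\begin{remark}
The chain condition holds if $\inf C>0$. It also holds for the set of finite sums formed from a rationally independent sequence of positive numbers tending to $0$, and this set is dense in $(0,\infty)$. If $C$ is closed under addition and relatively closed in $(0,\infty)$, the chain condition fails only for $C=(0,\infty)$, in which case no varifold is indecomposable. For sets $C$ which are not closed, we do not claim that the condition is necessary.
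\end{remark}

Finally, for $V\in\VF$ and a Borel set $E$, we write $V_E=V\restrict E\times\G$. Following \cite[5.1]{Men16}, we put $V\partial_FE=(\dF V)\restrict E-\dF V_E$.

\begin{corollary}\label{cor:sets}
Suppose $V\in\RV\cap\VF$. Then there are countably many disjoint Borel sets $E_j$, covering $\|V\|+\|\dF V\|$ almost all of $U$, such that $V_{E_j}\ne0$, $V\partial_FE_j=0$, and $V_E\in\{0,V_{E_j}\}$ for every Borel set $E\subset E_j$ with $V\partial_FE=0$.
\end{corollary}

\begin{proof}
Let $\beta=\|V\|+\|\dF V\|$. Let $P$ consist of the varifolds $fV$, where $f:U\to\{0\}\cup\mathscr P$ is a locally $\beta$ summable Borel function with $\dF(fV)=f\,\dF V$. Then $fV$ determines $f$ up to a $\beta$ null set, and $\|\dF(fV)\|=f\|\dF V\|$. The class $P$ is additive, contains $V$, and is complete by dominated convergence. It is contained in $Q^\gamma$, where $\gamma=\theta_V$ wherever this is positive and finite, and $\gamma=1$ elsewhere.

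By \ref{lem:exhaustion}, \ref{lem:fine}, and \ref{lem:divisible}, $V$ has a decomposition $(f_jV)$ in $P$. As $\sum_jf_j=1$ holds $\beta$ almost everywhere, we may take the $f_j$ to be characteristic functions of disjoint Borel sets $E_j$. If $E\subset E_j$ and $V\partial_FE=0$, then $V_E$ is a part of $V_{E_j}$ in $P$. So it equals $0$ or $V_{E_j}$.
\end{proof}

\begin{remark}
For $F=1$, Corollary \ref{cor:sets} is Menne's theorem \cite[6.12]{Men16}. With $\gamma$ as in its proof, Theorem \ref{thm:density} for $C(x)=\{k\gamma(x):k\in\mathscr P\}$ gives the variant in which $V\partial_FE=0$ is weakened to $\|\dF V\|=\|\dF V_E\|+\|\dF V_{U\without E}\|$. For $F=1$, that variant was anticipated in comment (h) of the introduction of \cite{GM22}.
\end{remark}

\end{document}
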